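\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\H{\mathbb H}
\def\sF{\mathscr F}\def\sG{\mathscr G}\def\sL{\mathscr L}\def\sM{\mathscr M}
\def\cN{\mathcal N}\def\cE{\mathcal E}\def\cZ{\mathcal Z}
\def\d{\mathrm d}\def\e{\mathrm e}\def\var{\mathrm{var}}\def\HS{\mathrm{HS}}
\def\vp{\varphi}\def\ve{\varepsilon}\def\la{\lambda}\def\de{\delta}\def\si{\sigma}
\def\<{\langle}\def\>{\rangle}\def\1{\mathbf 1}

\title{\bf Uniform in time propagation of chaos and critical fluctuations for distribution dependent SDEs driven by fractional Brownian motions}
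\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behaviour of distribution dependent SDEs with additive fractional noise of any Hurst parameter $H\in(0,1)$, and of their $N$-particle approximations. The confinement is dissipative only at large distances, and the smooth bounded interaction may have any size. We prove that chaos propagates uniformly in time if and only if the limit equation has a single solution on the whole time axis. If this solution is linearly stable, the law of $k$ particles stays within total variation distance $Ck/N$ of the product law for all $t\ge1$, and the Lions derivative decays exponentially. The main tool is a Bismut formula whose weights have fading memory. At the critical point of a symmetric attractive system with $H>1/2$, we show that the fluctuations have size $N^{-1/(4H+2)}$ on the time scale $N^{1/(2H+1)}$. Thus long memory changes Dawson's critical exponents.
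\end{abstract}

\section{Introduction}

A distribution dependent stochastic differential equation (SDE) describes a typical particle in a large system with mean-field interaction. Its justification is propagation of chaos: any $k$ of the $N$ particles become independent as $N\to\infty$. On bounded time intervals this is classical \cite{Sz}. Whether it remains true uniformly in time depends on the phase structure of the system. For Brownian particles, uniform bounds were obtained under convexity in \cite{Ma}, and for weak interactions in a non-convex confinement in \cite{DEGZ}. Lacker \cite{La} identified $k/N$ as the sharp order of the error, and this order was made uniform in time in \cite{LL} under a log-Sobolev inequality and a high temperature condition. Delarue and Tse \cite{DT} derived uniform weak errors of order $1/N$ on the torus from stability of the limit equation. At a phase transition, Dawson \cite{Da} found fluctuations of size $N^{-1/4}$ on the time scale $N^{1/2}$.

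For fractional noise, Fan, Huang, Suo and Yuan \cite{FHSY} proved well-posedness and, following the Brownian work \cite{RW}, a Bismut formula for the Lions derivative ($L$-derivative), with gradient and total variation estimates. Further Bismut formulas are given in \cite{CZ,FHL}, singular drifts are treated in \cite{AGRT,GHM}, and mean-field limits are proved in \cite{CDFM,GLM}. These results concern bounded time intervals. For long times the Brownian methods are not available: the solution is not Markov, and there is no closed Fokker--Planck equation, free energy or formula for the stationary law. Without distribution dependence, Hairer \cite{Ha} proved convergence to equilibrium at a polynomial rate, and faster rates were obtained in \cite{PR,LS} for drifts that are nowhere, or only slightly, expanding. Apart from contractive drifts, where synchronous coupling works for any additive noise, we know of no result on uniform in time propagation of chaos for $H\ne1/2$.

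We consider the equation in $\R^d$
\begin{equation}\label{MV}
\d X_t=\Big(b(X_t)+\int K(X_t,y)\,\sL_{X_t}(\d y)\Big)\d t+\si\,\d B^H_t,
\end{equation}
where $\sL_{X_t}$ is the law of $X_t$ and $B^H$ is a fractional Brownian motion with $H\in(0,1)$. The associated particle system is
\begin{equation}\label{PS}
\d X^{i,N}_t=\Big(b(X^{i,N}_t)+\frac1N\sum_{l=1}^NK(X^{i,N}_t,X^{l,N}_t)\Big)\d t+\si\,\d B^{H,i}_t,\quad 1\le i\le N,
\end{equation}
where the pairs $(X^{i,N}_0,B^{H,i})$ are independent copies of $(X_0,B^H)$. The drift $b$ may have any number of wells, and no smallness, symmetry or gradient structure is required of $K$.

Our aim is to decide when \eqref{MV} describes \eqref{PS} for all times, and how accurately. We show that it does so exactly when \eqref{MV} has only one solution defined for all $t\in\R$ (Theorem \ref{T2}). If this solution is linearly stable, then
\[
\sup_{t\ge1}\big\|\sL_{(X^{1,N}_t,\dots,X^{k,N}_t)}-\sL_{X_t}^{\otimes k}\big\|_{\var}\le C\,\frac kN,\qquad 1\le k\le N.
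\]
When several phases coexist, the same bound holds up to times $\e^{cN}$ in the basin of each linearly stable phase (Theorem \ref{T1}). In such a basin, the constant in the $L$-derivative estimate of \cite{FHSY} decays exponentially (Theorem \ref{T3}). For attractive interactions on the line, the uniform bound covers the whole uniqueness regime except the critical point (Proposition \ref{App}). None of these rates in $N$ depends on $H$. At the critical point the exponents do depend on $H$, and for $H>1/2$ we find the scaling limit (Theorem \ref{T4}).

The proofs start by removing from $B^H$ a sequence of independent Gaussian hat functions and conditioning on the remainder, which carries the long memory. This leads to Bismut formulas of higher order whose weights decay exponentially, uniformly in the remainder (Theorem \ref{Bis}). They yield an expansion of the particle system that is uniform in time for every interaction, and the problem is reduced to the stability of a Volterra equation. Several ingredients come from earlier work. The use of a few noise coordinates as controls is familiar from \cite{KNS}, and our contraction argument is that of \cite{HM}. Telescoping along the limit flow is in the spirit of \cite{DT}. The stability condition is of Penrose type, and its Brownian form appears in \cite{Co}.

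Section 2 contains the assumptions and the splitting of the noise. Section 3 proves the Bismut formulas. The general results are stated and proved in Section 4, and Section 5 treats weak, attractive and critical interactions.

\section{Preliminaries}

\subsection{The equation and its decoupled version}

A stochastic basis consists of a filtration $(\sF_t)_{t\in\R}$ and a two-sided $d$-dimensional Wiener process $W$ such that, for $s<t$, $W_t-W_s$ is $\sF_t$-measurable and independent of $\sF_s$. We use the representation \cite{MVN}
\[
B^H_t=c_H\int_\R\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\d W_r .
\]
An \emph{initial value} is an $\sF_0$-measurable $X_0$ with $\E|X_0|<\infty$. It may be independent of the noise, as in \cite{FHSY}, or depend on its past, as in \cite{Ha}. The following assumptions hold throughout.
\begin{enumerate}
\item[(A1)] $\si$ is an invertible matrix, $b$ is smooth with bounded derivatives of every positive order, and for some $\kappa_0,\kappa>0$,
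\[
\<b(x)-b(y),x-y\>\le\kappa_0|x-y|-\kappa|x-y|^2,\qquad x,y\in\R^d.
\]
\item[(A2)] $K(x,y)=A(x)\vp(y)$, where $\H$ is a separable Hilbert space and $\vp:\R^d\to\H$, $A:\R^d\to L(\H,\R^d)$ are smooth and bounded together with all their derivatives. We normalize $|\vp|\le1$.
\end{enumerate}
Condition (A1) holds for $b=-\nabla U$ if $U$ is smooth and equals a positive definite quadratic form outside a ball. Condition (A2) covers finite sums of products. It also covers $K(x,y)=K_0(x-y)$ with $K_0$ of Schwartz class or smooth and periodic: take $\vp(y)=(\cos\<\cdot,y\>,\sin\<\cdot,y\>)$ in $L^2(|\widehat K_0|;\R^2)$.

Let $\sM$ be the set of measurable $u:\R\to\H$ with $|u_t|\le1$. We call its elements \emph{fields}. Paths given on $[0,\infty)$ are extended by zero. Let $X[u]$ be the pathwise solution of the decoupled equation
\begin{equation}\label{DE}
\d X_t=\big(b(X_t)+A(X_t)u_t\big)\d t+\si\,\d B^H_t
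\end{equation}
with initial value $X_0$, and let $J_{s,t}$ be the Jacobian of the flow along it. Picard iteration shows that \eqref{MV} and \eqref{PS} are well posed. Their solutions are $X=X[m]$ and $X^{i,N}=X^i[m^N]$, where $X^i[\cdot]$ uses the $i$-th copy of the data and
\[
m_t:=\E\vp(X_t),\qquad m^N_t:=\frac1N\sum_{i=1}^N\vp(X^{i,N}_t).
\]

The constant $L:=\|\nabla b\|_\infty+\|\nabla A\|_\infty+\|A\|_\infty\|\nabla\vp\|_\infty$ is a Lipschitz constant for the drift of \eqref{DE}, and for that of \eqref{PS} in $\R^{Nd}$. With $\kappa_1:=\kappa_0+2\|A\|_\infty$ and $|v|,|v'|\le1$,
\begin{equation}\label{Dis}
\<b(x)+A(x)v-b(y)-A(y)v',x-y\>\le\kappa_1|x-y|-\kappa|x-y|^2 .
\end{equation}
Consequently, for $u,u'\in\sM$ and $t\ge0$,
\begin{equation}\label{Apr}
|X_t[u]-X_t[u']|\le\kappa_1/\kappa,\qquad \E|X_t[u]|\le C(1+\E|X_0|).
\end{equation}
For the second bound, note that $O_t=\si\int_0^t\e^{s-t}\d B^H_s$ has bounded first moment and that $\frac{\d}{\d t}|X-O|\le C(1+|O|)-\kappa|X-O|$.

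For a small $\la>0$ to be chosen later, put
\[
[h]_t:=\int_{-\infty}^t\e^{-\la(t-s)}|h_s|\,\d s,\qquad \|h\|_t^2:=\int_{-\infty}^t\e^{-\la(t-s)}|h_s|^2\,\d s.
\]
The Cauchy--Schwarz and Young inequalities give
\begin{equation}\label{Nor}
[h]_t\le\la^{-1/2}\|h\|_t,\qquad \big\|[h]_\cdot\big\|_t\le2\la^{-1}\|h\|_t .
\end{equation}
We write $\|\mu-\nu\|_\var=\sup_E|\mu(E)-\nu(E)|$. The positive constants $C,c$ may change from line to line. Unless stated otherwise, they do not depend on time, $N$ or $k$.

\subsection{A splitting of fractional Brownian motion}

Fix $\tau\in(0,1/2]$ with $L\tau\le1/6$ and $12L^2\tau\le\kappa$. A \emph{grid} is given by $t_{-1}=0$ and $t_j=t_0+j\tau$ for $j\ge0$, where $t_0\in(0,\tau]$. Its \emph{blocks} are $I_j=[t_{j-1},t_j]$. Any $T>0$ belongs to some grid, and no constant will depend on $t_0$. Set $\psi_j(t)=(1-|t-t_j|/\tau)_+$ for $j\ge1$.

\begin{lem}\label{Spl}
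There is a non-degenerate centered Gaussian law $\gamma$ on $\R^d$ such that, for every grid, on an extension of the probability space,
\[
\si B^H_t=Z_t+\sum_{j\ge1}\xi_j\psi_j(t),\qquad t\ge0,
\]
where $Z$ is a continuous centered Gaussian process and the $\xi_j$ are i.i.d.\ with law $\gamma$, independent of $\sF_0\vee\sigma(Z)$.
\end{lem}

\begin{proof}
Since $\int_0^t(t-r)^{H-1/2}r^{1/2-H}\d r$ is a constant multiple of $t$, we have $\psi_j(t)=c_H\int_0^t(t-r)^{H-1/2}g_j(r)\d r$, where, for a suitable $c$,
\[
g_j(r)=c\big((r-t_{j-1})_+^{1/2-H}-2(r-t_j)_+^{1/2-H}+(r-t_{j+1})_+^{1/2-H}\big).
\]
The function $g_1$ is locally square integrable and is $O(r^{-3/2-H})$ at infinity. Hence $\Gamma:=\sum_i\|g_1\|_{L^2(I_i)}<\infty$. The $g_j$ are translates of $g_1$, so Young's inequality for sequences gives $\|\sum c_jg_j\|_{L^2}^2\le\Gamma^2\sum c_j^2$. We may therefore adjoin an independent centered Gaussian sequence $(\eta_j)$ with covariances $(\1_{i=j}-\Gamma^{-2}\<g_i,g_j\>)\mathrm I_d$. Then $\tilde\xi_j:=\Gamma^{-1}\int g_j\d W+\eta_j$ are i.i.d.\ standard Gaussian vectors.

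The process $\tilde B_t=c_H\int_0^t(t-r)^{H-1/2}\d W_r$ satisfies $\E[\tilde B_t\otimes\tilde\xi_j]=\Gamma^{-1}\psi_j(t)\mathrm I_d$. So $\tilde B-\Gamma^{-1}\sum\tilde\xi_j\psi_j$ is independent of $(\tilde\xi_j)$. The pair is independent of $\sF_0$, while $B^H-\tilde B$ is $\sF_0$-measurable. Take $\xi_j=\Gamma^{-1}\si\tilde\xi_j$.
\end{proof}

Put $\xi_0=0$ and $\sG_j=\sF_0\vee\sigma(Z,\xi_1,\dots,\xi_j)$, and let $\sG_{-1}$ be trivial. The noise on $[0,t_j]$ is $\sG_j$-measurable. For $j\ge0$, $\E[\,\cdot\,|\sG_j]$ means integration over $\xi_{j+1},\xi_{j+2},\dots$ It is thus defined for \emph{every} value of the other variables and of the field. The letter $\gamma$ also denotes the density of $\gamma$.

\section{Bismut formulas with fading memory}

This section concerns the decoupled equation. We first show that it forgets its starting point, conditionally on $Z$. We then turn this into bounds on derivatives, and use them to define entire solutions and linear stability.

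\subsection{Loss of memory}

\begin{lem}\label{Forg}
Fix a continuous path $Z$. Let the drift $\beta_t$ be $L$-Lipschitz and satisfy $\<\beta_t(x)-\beta_t(y),x-y\>\le\kappa_1|x-y|-\kappa|x-y|^2$, except on at most four blocks, on each of which $\int\mathrm{Lip}(\beta_t)\d t\le1/3$. Let $X,X'$ solve $\d X=\beta_t(X)\d t+\d Z+\sum\xi_i\d\psi_i$ from $x,x'$ at time $t_j$, with the same fixed $\xi_j$ and with $\xi_{j+1},\xi_{j+2},\dots$ i.i.d.\ of law $\gamma$. Then for $n\ge j\ge0$,
\[
\|\sL_{(X_{t_n},\xi_n)}-\sL_{(X'_{t_n},\xi_n)}\|_\var\le C\e^{-c(n-j)}(1+|x-x'|),
\]
where $C,c$ depend only on $d,L,\kappa,\kappa_1,\tau$ and $\gamma$.
\end{lem}

\begin{proof}
\emph{Step 1. Two blocks.} Suppose that $I_{i+1}$ and $I_{i+2}$ are not exceptional, and fix $\xi_i$ and $\xi_{i+2}$. Let $F_x(\xi)$ be the value at $t_{i+2}$ of the solution started from $x$ at $t_i$ with $\xi_{i+1}=\xi$. The solutions for $\xi$ and $\xi'$ differ by $\rho+(\xi-\xi')\psi_{i+1}$, where $\rho_{t_i}=0$ and $|\dot\rho|\le L(|\rho|+|\xi-\xi'|)$. Hence $|\rho|\le3L\tau|\xi-\xi'|$, and $F_x$ is $1$-Lipschitz. If $X^0$ is the solution for $\xi'=0$, then, as $\int\psi_{i+1}=\tau$,
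\begin{align*}
\<F_x(\xi)-F_x(0),\xi\>&\le\int_{t_i}^{t_{i+2}}\<\beta_s(X^0_s+\xi\psi_{i+1}(s))-\beta_s(X^0_s),\xi\>\d s+6L^2\tau^2|\xi|^2\\
&\le2\tau\kappa_1|\xi|-\tfrac12\kappa\tau|\xi|^2 .
\end{align*}
By Brouwer's theorem, the image of $\{|\xi|\le r\}$ under $F_x$ contains the open ball with center $F_x(0)$ and radius $\kappa\tau r/2-2\tau\kappa_1$. A $1$-Lipschitz map does not increase volume. So on this ball the law $\nu_x:=\gamma\circ F_x^{-1}$ dominates $\min_{|\xi|\le r}\gamma(\xi)$ times Lebesgue measure.

Dissipativity gives $|F_x(0)-F_{x'}(0)|\le\vartheta|x-x'|+2\tau\kappa_1$ with $\vartheta=\e^{-2\kappa\tau}$. We draw two conclusions. Every coupling $(Y,Y')$ of $\nu_x$ and $\nu_{x'}$ satisfies $\E|Y-Y'|\le\vartheta|x-x'|+C_0$. Moreover, by taking $r$ large, we find $p>0$ such that $\|\nu_x-\nu_{x'}\|_\var\le1-p$ whenever $|x-x'|\le r_0:=2C_0/(1-\vartheta)$.

\emph{Step 2. Contraction.} Let $a=p/(2C_0)$ and $\mathsf d(x,x')=\1_{x\ne x'}(1+a|x-x'|)$. For a maximal coupling and $x\neq x'$,
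\[
\E\,\mathsf d(Y,Y')\le
\begin{cases}
1-p/2+a\vartheta|x-x'|,&|x-x'|\le r_0,\\
1+\frac12a(1+\vartheta)|x-x'|,&|x-x'|>r_0 .
\end{cases}
\]
Both expressions are at most $\vartheta'\mathsf d(x,x')$ for a fixed $\vartheta'<1$. Now couple the two chains two blocks at a time: draw a common $\xi_{i+2}$, and then use the maximal coupling. On a pair containing an exceptional block, or on a last single block, use the same noise in both chains. This happens at most five times, and each time $\mathsf d$ is at most doubled.
\end{proof}

Integrating over $\sG_0$, we obtain for two solutions of \eqref{DE} with the same field and noise
\begin{equation}\label{Fo}
\|\sL_{(X_{T+t})_{t\ge0}}-\sL_{(X'_{T+t})_{t\ge0}}\|_\var\le C\e^{-cT}(1+\E|X_0-X_0'|).
\end{equation}

\subsection{Bismut formula}

The map $u\mapsto X_T[u]$ is smooth on $L^1([0,T];\H)$, and $D^q$ denotes the $q$-th derivative in $u$. Pathwise derivatives may grow exponentially with the age of the perturbation. After conditional averaging they decay exponentially.

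\begin{thm}\label{Bis}
For every sufficiently small $\la>0$ there is $C>0$ with the following property. Let $u\in\sM$, $T\in(t_{n-1},t_n]$, $0\le j\le n$ and $1\le q\le4$, and let $h_1,\dots,h_q\in L^1([0,T];\H)$ vanish before $t_{j-1}$.

{\rm(i)} If $T=t_n$ and $j<n$, there is a function $M=M(h_1,\dots,h_q)$ of $(X_0,Z,\xi_1,\dots,\xi_n)$ such that for all $f\in C_b^\infty(\R^d)$,
\begin{gather*}
D^q\,\E\big[f(X_T[u])\big|\sG_j\big](h_1,\dots,h_q)=\E\big[f(X_T[u])M\big|\sG_j\big],\\
\E[M|\sG_j]=0,\qquad \E[M^2|\sG_j]^{1/2}\le C[h_1]_T\cdots[h_q]_T .
\end{gather*}

{\rm(ii)} In all cases, $\big|D^q\,\E[\vp(X_T[u])|\sG_j](h_1,\dots,h_q)\big|\le C[h_1]_T\cdots[h_q]_T$.
\end{thm}

\begin{proof}
\emph{Step 1. Reduction.} By multilinearity, we may suppose that $h_i$ is supported in one block $I_{l_i}$, with $j\le l_1\le\dots\le l_q\le n$. We may also suppose that $\|h_i\|_{L^1}=\ve_0$, where $\ve_0>0$ is fixed and $4\ve_0\|\nabla A\|_\infty\le1/6$. It suffices to prove the bounds with right-hand side $C\e^{-c(n-l_1)}$, since this is at most $C\prod_i\e^{-c(n-l_i)/4}$. Assertion (ii) holds pathwise when $l_1\ge n-1$. In the remaining cases the tower property allows us to take $j=l_1\wedge(n-1)$.

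Fix the variables in $\sG_j$, and write $\E_\theta$ for the conditional expectation under the field $u+\sum\theta_ih_i$, $\theta\in[-1,1]^q$. The point $x_j(\theta):=X_{t_j}$ has bounded derivatives in $\theta$. All bounds below are uniform in the fixed variables.

\emph{Step 2. Polynomial bounds.} Let $\Lambda^\theta_i(x,w)$ be the value at $t_i$ of the solution started from $x$ at $t_{i-1}$ and driven by $Z$ and the constant force $w/\tau$. Then $X_{t_i}=\Lambda_i^\theta(X_{t_{i-1}},\xi_i-\xi_{i-1})$. Since $\partial_w\Lambda_i^\theta=\tau^{-1}\int_{I_i}J_{s,t_i}\d s$, we have $\|\partial_w\Lambda^\theta_i-\mathrm I\|\le\e^{1/3}-1<1/2$. So $\Lambda_i^\theta(x,\cdot)$ is a diffeomorphism. Its inverse $\Xi_i^\theta(x,x')$ has bounded derivatives of every positive order in $(\theta,x,x')$. The vector $(X_{t_{j+1}},\dots,X_{t_n})$ has density
\[
p_\theta(x_{j+1},\dots,x_n)=\prod_{i=j+1}^n\gamma(\xi_i)\det\partial_{x'}\Xi^\theta_i(x_{i-1},x_i),\qquad \xi_i=\xi_j+\sum_{l=j+1}^i\Xi^\theta_l(x_{l-1},x_l),
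\]
with $x_j=x_j(\theta)$. Only the terms with $l\in\{j+1,l_1,\dots,l_q\}$ depend on $\theta$. Hence the $\theta$-derivatives of all the $\xi_i$ are bounded, and $|\partial^\alpha_\theta\log p_\theta|\le C\sum_{i=j+1}^n(1+|\xi_i|)$ for $1\le|\alpha|\le5$. It follows that
\begin{equation}\label{Pol}
\|\partial_\theta^\alpha p_\theta/p_\theta\|_{L^4(p_\theta)}\le C(n-j)^5,\qquad|\alpha|\le5 .
\end{equation}

\emph{Step 3. Interpolation.} For $|f|\le1$ put $G(\theta)=\E_\theta f(X_{t_n})-\E_{(0,\theta_2,\dots,\theta_q)}f(X_{t_n})$. If $l_1=j$, the parameter $\theta_1$ only moves $x_j$, by a bounded amount. Lemma \ref{Forg} then gives $\|G\|_\infty\le C\e^{-c(n-j)}$. This bound is trivial if $l_1=n$. By \eqref{Pol}, $\|G\|_{C^{q+1}}\le C(n-j)^5$. The interpolation inequality $\|G\|_{C^q}\le C\|G\|_\infty^{1/(q+1)}\|G\|_{C^{q+1}}^{q/(q+1)}$ on the cube yields
\[
\big|\partial_{\theta_1}\cdots\partial_{\theta_q}\E_\theta f(X_{t_n})\big|\le C\e^{-c(n-j)} .
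\]
Let $M$ be the conditional expectation of $\partial_{\theta_1}\cdots\partial_{\theta_q}p_\theta/p_\theta$ given $X_{t_n}$, at $\theta=0$. It satisfies the formula in (i), and the choice $f=1$ shows that it is centered. The last display gives $\|M\|_{L^1}\le C\e^{-c(n-j)}$. Together with \eqref{Pol} and $\|M\|_{L^2}\le\|M\|_{L^1}^{1/3}\|M\|_{L^4}^{2/3}$, this proves (i).

For (ii), let $j\le n-2$. Since $\xi_n-\xi_{n-1}=\Xi_n^\theta(X_{t_{n-1}},X_{t_n})$, we can write $\vp(X_T)=\vp_\theta(X_{t_{n-1}},X_{t_n})$, where $\vp_\theta$ and its $\theta$-derivatives are bounded. So \eqref{Pol} bounds the derivatives of $\E_\theta\vp(X_T)$ polynomially. Lemma \ref{Forg} at time $t_{n-1}$ and the same interpolation finish the proof.
\end{proof}

\begin{rem}\label{For}
The proof applies equally when some $h_i$ are \emph{forces}, that is, $\R^d$-valued functions of time added to the drift. Since the bounds hold for every value of the conditioning variables, $u$ and the $h_i$ may be chosen $\sG_j$-measurable.
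\end{rem}

\subsection{Entire solutions and linear stability}

A solution of \eqref{MV} or \eqref{DE} is called \emph{entire} if it is defined for all $t\in\R$ on some stochastic basis, is adapted, and satisfies $\sup_t\E|X_t|<\infty$.

\begin{lem}\label{Ent}
For $u\in\sM$, equation \eqref{DE} has an entire solution $X$, and its law is unique. The map $\Phi(u)_t:=\E\vp(X_t)$ commutes with time shifts, has relatively compact range in $C(\R;\H)$, and satisfies
\begin{equation}\label{Phi}
|\Phi(u)_t-\Phi(u')_t|\le C[u-u']_t,\qquad |\E\vp(X_t[u])-\Phi(u)_t|\le C(1+\E|X_0|)\e^{-ct},
\end{equation}
the latter for every initial value and $t\ge0$. The entire solutions of \eqref{MV} correspond to the fixed points of $\Phi$. At least one of them is stationary.
\end{lem}

\begin{proof}
Let $X^s$ solve \eqref{DE} from $0$ at time $s$. By \eqref{Apr} and the equation, the laws of $(X^s,W,B^H)$ are tight as $s\to-\infty$. Any limit is an entire solution, because the independence of future increments of $W$ from the past is preserved. By \eqref{Fo}, on each half-line $[t,\infty)$ the law of any entire solution is the limit of the laws of $X^s$. This gives uniqueness and the second bound in \eqref{Phi}. The first follows from Theorem \ref{Bis}(ii) with $q=1$, applied to $X^s$.

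The entire solutions satisfy $\E|X_t|\le C$, and $\E|X_t-X_s|\le C|t-s|^H$ for $|t-s|\le1$, uniformly in $u$. So compactness follows from the Arzel\`a--Ascoli theorem. Finally, $\Phi$ maps constant fields to constant fields, and Schauder's theorem gives a constant fixed point.
\end{proof}

The derivative of $u\mapsto\E\vp(X_t[u])$ in the direction $h$ is
\[
(R^uh)_t:=\int_0^tR^u(t,s)h_s\,\d s,\qquad R^u(t,s):=\E\big[\nabla\vp(X_t[u])J_{s,t}A(X_s[u])\big].
\]
By Theorem \ref{Bis}, $\|R^u(t,s)\|\le C\e^{-\la(t-s)}$. For a stationary entire solution $X^*$ of \eqref{MV}, with $m_*=\E\vp(X^*_0)$, this kernel equals $R(t-s)$, where
\[
R(t):=\E\big[\nabla\vp(X^*_t)J_{0,t}A(X^*_0)\big].
\]

\begin{defn}
$X^*$ is \emph{linearly stable} if $\mathrm I-\widehat R(z)$ is invertible on the complexification of $\H$ whenever $\mathrm{Re}\,z\ge0$, where $\widehat R(z)=\int_0^\infty\e^{-zt}R(t)\d t$.
\end{defn}

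\begin{lem}\label{Lin}
Let $u\in\sM$ satisfy $u_t\to m_*$ as $t\to\infty$. Then $R^u(s+r,s)\to R(r)$ in norm as $s\to\infty$, for each $r\ge0$. If $X^*$ is linearly stable and $\la$ is small enough, there is $C$, depending also on $u$ and $X_0$, such that for all locally bounded $v:[0,\infty)\to\H$,
\[
\|v\|_t\le C\|v-R^uv\|_t,\qquad t\ge0 .
\]
\end{lem}

\begin{proof}
By \eqref{Fo}, on $[s,s+r]$ we may replace $X[u]$ and $X^*$ by the solutions started from $0$ at time $s-\ell$ with fields $u$ and $m_*$. The error in total variation is at most $C\e^{-c\ell}$. For fixed $\ell$, the difference of these two solutions tends to zero uniformly as $s\to\infty$. The integrand defining $R^u(s+r,s)$ is a bounded Lipschitz functional of the path and the field on $[s,s+r]$. This proves the first assertion.

The function $\widehat R$ is analytic on a half-plane $\mathrm{Re}\,z>-c$ and vanishes at infinity. Hence $(\mathrm I-\widehat R)^{-1}$ is analytic and bounded by some $C_0$ on $\mathrm{Re}\,z\ge-\la/2$, for small $\la$. Apply the Paley--Wiener and Plancherel theorems to the Volterra equation with right-hand side $(v-R*v)\1_{[0,t]}$. Its solution equals $v$ on $[0,t]$, so
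\[
\|v\|_t\le C_0\|v-R*v\|_t .
\]
By dominated convergence, there is $s_0$ such that
\[
\int_0^\infty\e^{\la r/2}\sup_{s\ge s_0}\|R^u(s+r,s)-R(r)\|\,\d r\le\frac1{2C_0}.
\]
Young's inequality then gives
\[
\|R^uv-R*v\|_t\le\frac{\|v\|_t}{2C_0}+C\e^{-\la t/2}\int_0^{s_0\wedge t}|v_s|\,\d s.
\]
By Gronwall's lemma on $[0,s_0]$, the last term is at most $C\|v-R^uv\|_t$. The result follows.
\end{proof}

\section{Propagation of chaos uniformly in time}

\subsection{General results}

Put
\[
\Delta_{N,k}(t):=\big\|\sL_{(X^{1,N}_t,\dots,X^{k,N}_t)}-\sL_{X_t}^{\otimes k}\big\|_\var ,
\]
and consider the following condition.
\begin{enumerate}
\item[(U)] All entire solutions of \eqref{MV} have the same law.
\end{enumerate}
By Lemma \ref{Ent}, this law is then stationary. Our main results are as follows.

\begin{thm}\label{T1}
Let $H\in(0,1)$, assume {\rm(A1)} and {\rm(A2)}, and let $X^*$ be a linearly stable stationary solution of \eqref{MV}.

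{\rm(i)} Suppose that $X_0$ is such that $m_t\to m_*$. Then there are $C,c>0$ such that for all $1\le k\le N$ and $t\ge1$,
\[
\E|m^N_t-m_t|^2\le C\Big(\frac1N+t\e^{-cN}\Big),\qquad \Delta_{N,k}(t)\le Ck\Big(\frac1N+t\e^{-cN}\Big).
\]

{\rm(ii)} Suppose that {\rm(U)} holds. Then for every initial value, $m_t\to m_*$ and there is $C>0$ such that
\[
\sup_{t\ge0}\E|m^N_t-m_t|^2\le\frac CN,\qquad\sup_{t\ge1}\Delta_{N,k}(t)\le\frac{Ck}N,\qquad1\le k\le N.
\]
\end{thm}

\begin{thm}\label{T2}
Under {\rm(A1)} and {\rm(A2)}, condition {\rm(U)} holds if and only if, for all $k\ge1$ and $r>0$,
\begin{equation}\label{UP}
\lim_{N\to\infty}\ \sup_{\E|X_0|\le r}\ \sup_{t\ge1}\Delta_{N,k}(t)=0,
\end{equation}
where the first supremum runs over initial values on all stochastic bases.
\end{thm}

When $X_0$ is independent of $W$ and its law $\mu$ has a second moment, write $P_tf(\mu)=\E f(X_t)$. The directional $L$-derivative along $\phi\in L^2_\mu$ is $D^L_\phi P_tf(\mu)=\frac{\d}{\d\ve}P_tf(\mu\circ(\mathrm{Id}+\ve\phi)^{-1})|_{\ve=0}$.

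\begin{thm}\label{T3}
Under the assumptions of Theorem \ref{T1}{\rm(i)}, $\|\sL_{X_t}-\sL_{X^*_0}\|_\var\le C\e^{-ct}$. If $X_0$ is as above, then also
\[
|D^L_\phi P_tf(\mu)|\le C\e^{-ct}\|\phi\|_{L^2_\mu}\big(P_tf^2(\mu)-(P_tf(\mu))^2\big)^{1/2},\qquad t\ge1,\ f\in C_b^\infty(\R^d).
\]
\end{thm}

\subsection{An expansion valid for every interaction}

We apply Lemma \ref{Spl} to each particle, and now let $\sG_j$ be generated by all $N$ copies. Fix a deterministic $\bar u\in\sM$ and $T\in(t_{n-1},t_n]$. Put
\[
\de:=(m^N-\bar u)\1_{[0,\infty)},\qquad u^j:=\bar u+\de\1_{(0,t_j]},\quad-1\le j\le n.
\]
The field $u^j$ belongs to $\sM$ and is $\sG_j$-measurable. Form $N'=\lfloor N/k\rfloor$ disjoint groups of $k$ particles, indexed by $a$. We consider two situations.
\begin{enumerate}
\item[(a)] $k=1$ and $V^a_j(u)=\E[\vp(X^a_T[u])|\sG_j]$.
\item[(b)] $T=t_n\ge1$ and $V^a_j(u)=\E[f((X^i_T[u])_{i\in\text{group }a})|\sG_{j\wedge(n-1)}]$, where $f\in C_b^\infty(\R^{kd})$ and $|f|\le1$.
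\end{enumerate}
The expectation is always computed before a random field is substituted. Let $V_j$ be the average of $V_j^a$ over $a$. For $j\ge0$ and directions vanishing before $t_{j-1}$, and for $j=-1$ and all directions,
\begin{equation}\label{DV}
|D^qV^a_j(u)(h_1,\dots,h_q)|\le Ck^{q/2}[h_1]_T\cdots[h_q]_T,
\end{equation}
with $q\le4$ in (a) and $q\le2$ in (b). In (a) this is Theorem \ref{Bis}(ii). In (b), Theorem \ref{Bis}(i) and the product rule give the weights
\[
\sum_iM^i(h_1)\qquad\text{and}\qquad\sum_iM^i(h_1,h_2)+\sum_{i\ne l}M^i(h_1)M^l(h_2).
\]
Weights of different particles are conditionally independent and centered, so orthogonality gives \eqref{DV}.

Define the random multilinear maps
\begin{equation}\label{Mar}
\cN^q(h_1,\dots,h_q):=\sum_{j=0}^n(D^qV_j-D^qV_{j-1})(u^{j-1})\big(h_1\1_{[t_{j-1},T]},\dots,h_q\1_{[t_{j-1},T]}\big).
\end{equation}
The contributions of the pairs $(j,a)$, ordered lexicographically, are martingale differences. We measure $\cN^q$ in the Hilbert--Schmidt norm associated with $\|\cdot\|_T$.

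\begin{lem}\label{Exp}
For $1\le p\le3$ in {\rm(a)} and $p=1$ in {\rm(b)},
\begin{equation}\label{Tay}
\Big|V_n(m^N)-\sum_{q=0}^p\frac1{q!}\big(D^qV_{-1}(\bar u)+\cN^q\big)(\de,\dots,\de)\Big|\le Ck^{(p+1)/2}[\de]_T^{p+1}.
\end{equation}
In {\rm(a)}, if either $T=t_n$ and $q\le1$, or $\H=\R$ and $q\le3$, then
\begin{equation}\label{SG}
\E\exp\big(cN\|\cN^q\|^2_\HS\big)\le C .
\end{equation}
In {\rm(b)},
\begin{equation}\label{L2}
\E\|\cN^1\|^2_\HS\le Ck^2\big(N^{-1}+\E\|\de\|_T^2\big).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. Proof of \eqref{Tay}.} Let $\Pi_j(u)=\sum_{q\le p}\frac1{q!}D^qV_j(u)(m^N-u,\dots,m^N-u)$. Then $\Pi_n(u^n)=V_n(m^N)$, and the sum over $q$ in \eqref{Tay} equals $\Pi_{-1}(u^{-1})+\sum_{j=0}^n(\Pi_j-\Pi_{j-1})(u^{j-1})$. The difference is therefore $\sum_{j=0}^n(\Pi_j(u^j)-\Pi_j(u^{j-1}))$. Now
\[
D\Pi_j(u)(h)=\frac1{p!}D^{p+1}V_j(u)(h,m^N-u,\dots,m^N-u).
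\]
On the segment from $u^{j-1}$ to $u^j$, the path $m^N-u$ vanishes on $[0,t_{j-1}]$. So \eqref{DV} bounds the $j$-th term by $Ck^{(p+1)/2}[\de\1_{I_j}]_T[\de]_T^p$. Sum over $j$.

\emph{Step 2. Proof of \eqref{SG}.} We claim that the contribution of $(j,a)$ to \eqref{Mar} has norm at most
\begin{equation}\label{Inc}
CN^{-1}\e^{-\la(T-t_j)}(1+|\xi^a_j|)\quad\text{if }j\ge1,\qquad CN^{-1}\quad\text{if }j=0.
\end{equation}
For $j=0$ and $j=n$ we bound the two terms of the difference separately. For $0<j<n$, changing $\xi^a_j$ by $w$ amounts to adding the force $w\dot\psi_j$, and $[w\dot\psi_j]_T\le C|w|\e^{-\la(T-t_j)}$. So Theorem \ref{Bis} at order $q+1$ and Remark \ref{For} bound the Lipschitz constant of $D^qV^a_j$ in $\xi_j^a$. This gives \eqref{Inc} for the norm of multilinear maps associated with $[\cdot]_T$.

We pass to the Hilbert--Schmidt norm. If $\H=\R$, a form bounded by $\prod[h_i]_T$ has a kernel bounded by $\prod\e^{-\la(T-s_i)}$, and hence has bounded Hilbert--Schmidt norm. If $T=t_n$, $q=1$ and $j<n$, apply Theorem \ref{Bis}(i) to $f=\<\vp,e\>$. The bounds gain the factor $\E[f(X_T)^2|\sG_j]^{1/2}$, and we sum their squares over an orthonormal basis of vectors $e$. For $j=n$, the operator $DV_n^a$ has rank at most $d$, and $DV^a_{n-1}$ is an average of such operators. This proves the claim.

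Pinelis \cite[Section 3]{Pi} proved that martingale differences $d_l$ in a Hilbert space satisfy, for $r,\theta>0$,
\[
\P\Big(\Big|\sum d_l\Big|\ge r\Big)\le2\e^{-\theta r}\prod_l\Big\|\E\big[\e^{\theta|d_l|}-\theta|d_l|\,\big|\,\text{past}\big]\Big\|_\infty .
\]
By \eqref{Inc}, the product is at most $\e^{C\theta^2/N}$. Optimizing in $\theta$ gives \eqref{SG}.

\emph{Step 3. Proof of \eqref{L2}.} Define $\cN^{1,a}$ by \eqref{Mar} with $V^a$ in place of $V$. For $h$ supported in $I_l$, rearranging the sum gives
\[
\cN^{1,a}(h)=\Big(DV^a_l(u^{l-1})-DV_{-1}(\bar u)-\sum_{j=0}^{l-1}\big(DV^a_j(u^j)-DV^a_j(u^{j-1})\big)\Big)(h).
\]
By \eqref{DV}, $|\cN^{1,a}(h)|\le C(\sqrt k+k[\de]_T)[h]_T$. Summing over blocks extends this to all $h$. The $\cN^{1,a}$ are orthogonal in $L^2$ and $N'\ge N/(2k)$, so \eqref{L2} follows.
\end{proof}

In situation (b), the last variables $\xi^i_n$ are integrated out as if they did not influence $m^N$. The next lemma bounds the resulting error.

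\begin{lem}\label{Last}
In situation {\rm(b)}, $|\E f(X^{1,N}_T,\dots,X^{k,N}_T)-\E V_n(m^N)|\le Ck/N$.
\end{lem}

\begin{proof}
By exchangeability it suffices to consider the group $\{1,\dots,k\}$. Fix $\sG_{n-1}$ and $\xi^i_n$ for $i>k$. Regard $m^N$ on $I_n$ as a function $u(\zeta)$ of $\zeta=(\xi^1_n,\dots,\xi^k_n)$. Let $\Lambda^u(\zeta)$ be the positions at time $T$ of the $k$ particles when they move in the field $u$ on $I_n$. With an independent copy $\zeta'$ of $\zeta$, we have to compare $\E f(\Lambda^{u(\zeta)}(\zeta))$ with $\E f(\Lambda^{u(\zeta')}(\zeta))$. Fix $\zeta'$ and define $g$ by
\[
\Lambda^{u(\zeta)}(\zeta)=\Lambda^{u(\zeta')}(\zeta+g(\zeta)).
\]
The derivative of the left-hand side is a diagonal block of a time average of Jacobians of \eqref{PS} over $I_n$. It is thus within $\e^{1/6}-1<1/5$ of the identity, and so is $\nabla\Lambda^{u(\zeta')}$. Hence $\|\nabla g\|\le1/2$.

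Gronwall's lemma gives $\sum_{i\le N}\|\partial_{\zeta^l}X^{i,N}_t\|\le C$ on $I_n$, so $\|\partial_{\zeta^l}u_t\|\le C/N$. By the Gaussian Poincar\'e inequality, $\varrho:=\int_{I_n}|u_t(\zeta)-u_t(\zeta')|\d t$ satisfies $\E\varrho^2\le Ck/N^2$. Each one-particle component of $(\Lambda^{u(\zeta')})^{-1}\circ\Lambda^u$ is Lipschitz in $u\in L^1(I_n)$, together with its gradient, and is the identity for $u=u(\zeta')$. Therefore
\[
|g^i|\le C\varrho,\qquad\|\partial_{\zeta^l}g^i\|\le C\varrho\1_{l=i}+C/N,
\]
and so $\E(|g|^2+\|\nabla g\|_\HS^2)\le Ck^2/N^2$.

Let $\Sigma$ be the covariance of $\zeta$. By a change of variables and Gaussian integration by parts, the relative entropy of $\sL_{\zeta+g(\zeta)}$ with respect to $\sL_\zeta$ equals
\[
\E_\zeta\big[\tfrac12\<\Sigma^{-1}g,g\>+\mathrm{tr}\,\nabla g-\log\det(\mathrm I+\nabla g)\big]\le C\,\E_\zeta\big[|g|^2+\|\nabla g\|^2_\HS\big].
\]
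Apply Pinsker's inequality and average over $\zeta'$ and the fixed variables.
\end{proof}

\begin{prp}\label{Unc}
Let $\bar u\in\sM$ and $\cE_t:=m^N_t-\E\vp(X_t[\bar u])-(R^{\bar u}\de)_t$. There is a continuous process $(\cZ_t)_{t\ge0}$ such that
\begin{gather}
|\cE_t|\le C[\de]_t^2+\cZ_t,\qquad \E\e^{cN\cZ_t^2}+\E\e^{cN\|\cZ\|_t^2}\le C,\label{U1}\\
|\E\cE_t|\le C\big(N^{-1}+\E\|\de\|_t^2\big).\label{U2}
\end{gather}
Moreover, for $t\ge1$,
\begin{equation}\label{U3}
\big\|\sL_{(X^{1,N}_t,\dots,X^{k,N}_t)}-\sL_{X_t[\bar u]}^{\otimes k}\big\|_\var\le C\sqrt k\,\|\E\de\|_t+Ck\big(N^{-1}+\E\|\de\|^2_t\big).
\end{equation}
The constants do not depend on $\bar u$ or on the initial value.
\end{prp}

\begin{proof}
Put $\cZ_t=(|\cE_t|-C[\de]_t^2)_+$, with $C$ from \eqref{Tay}. This definition involves no grid, so for each $t$ we may use a grid containing $T=t$. In situation (a), $V_n(m^N)=m^N_t$, and \eqref{Tay} reads $|\cE_t-\cN^0-\cN^1(\de)|\le C[\de]_t^2$. Since $\de$ is bounded and $\E\cN^0=0$, \eqref{U1} and \eqref{U2} follow from \eqref{SG}, with Jensen's inequality for $\|\cZ\|_t$. For \eqref{U3}, take expectations in \eqref{Tay} in situation (b), and use \eqref{DV}, \eqref{L2} and Lemma \ref{Last}.
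\end{proof}

\subsection{Proofs of the general results}

We need one more lemma. It shows that under (U) the particle system is close to equilibrium at every large time, with high probability.

\begin{lem}\label{Ret}
Assume {\rm(U)}. For $\ve,r>0$ there are $T_0,C>0$ such that, if $\E|X_0|\le r$ and $t\ge T_0$,
\[
\|m-m_*\|_t\le\ve,\qquad\P(\|m^N-m_*\|_t>\ve)\le C/N .
\]
\end{lem}

\begin{proof}
\emph{Step 1. Claim: there is $\eta_0>0$ such that $\|u-\Phi(u)\|_t\le\eta_0$ implies $\|u-m_*\|_t\le\ve$, for $u\in\sM$.} By shift invariance take $t=0$, and suppose that $\|u_l-\Phi(u_l)\|_0\to0$ for a sequence of fields $u_l$. By Lemma \ref{Ent}, along a subsequence $\Phi(u_l)$ and $u_l$ converge in $\|\cdot\|_0$ to some $u$. By \eqref{Phi} and \eqref{Nor}, $u=\Phi(u)$ on $(-\infty,0]$. Take the entire solution of \eqref{DE} up to time $0$, and continue it by solving \eqref{MV}. The result is an entire solution of \eqref{MV}, so $u=m_*$ on $(-\infty,0]$. This proves the claim. With \eqref{Phi}, it gives the assertion on $m$.

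\emph{Step 2. A finite net.} Let $\eta>0$, choose $\ell$ with $\e^{-\la\ell/2}\le\eta$, and let $t\ge\ell$. By \eqref{Apr}, there are $r'>0$ and a compact set $\mathcal C_0\subset C([0,\ell];\R^d)$, independent of $t$, such that the independent events
\[
\big\{|X^i_{t-\ell}[0]|\le r',\ B^{H,i}_{t-\ell+\cdot}-B^{H,i}_{t-\ell}\in\mathcal C_0\big\},\qquad i\le N,
\]
have probability at least $1-\eta$. On the $i$-th event, \eqref{Apr} and the equation place $X^{i,N}_{t-\ell+\cdot}$ in a fixed compact set $\mathcal C$. Except with probability $C_\eta/N$, at most $2\eta N$ of these events fail. Then $m^N_{t-\ell+\cdot}$ is uniformly within $2\eta$ of the closed convex hull of $\{0\}\cup\vp(\mathcal C)$, which is compact. Hence there are deterministic fields, whose number does not depend on $t$ or $N$, such that one of them satisfies $\|m^N-\bar u\|_t\le C\eta$.

\emph{Step 3. Conclusion.} For each $\bar u$ in the net, \eqref{U1}, \eqref{Phi}, \eqref{Nor} and $[\de]_s^2\le C[\de]_s$ give
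\[
\|m^N-\Phi(m^N)\|_t\le C\|m^N-\bar u\|_t+\|\cZ\|_t+C(1+r)\e^{-ct}.
\]
Except with probability $C_\eta/N$, we have $\|\cZ\|_t\le\eta$ for all fields of the net. Take $\eta$ small and $T_0$ large, and apply Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Under (U), Lemma \ref{Ret} and \eqref{Phi} show that $m_t\to m_*$. So in both parts we may apply Lemma \ref{Lin} with $u=m$. Take $\bar u=m$ in Proposition \ref{Unc}. Then $\de=m^N-m$ and $\cE=\de-R^m\de$.

\emph{Step 1. A closed inequality.} The process $y_t:=\|\de\|_t^2$ is bounded and continuous, and $y_0=0$. By Lemma \ref{Lin} and \eqref{U1},
\begin{equation}\label{Clo}
y_t\le C_1\int_0^t\e^{-\la(t-s)}y_s^2\,\d s+C_1\|\cZ\|_t^2 .
\end{equation}
Put $\ve=\la/(2C_1)$. Using $y^2\le\ve y+C\1_{y>\ve}$ and taking expectations, we obtain
\begin{equation}\label{Mom}
\sup_{s\le t}\E y_s\le\frac CN+C\sup_{s\le t}\P(y_s>\ve).
\end{equation}

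\emph{Step 2. The probability in \eqref{Mom}.} Let $\varsigma$ be the first time at which $y=\ve$. If $\varsigma<\infty$, then \eqref{Clo} gives $\|\cZ\|^2_\varsigma\ge\ve/(2C_1)$, and hence $\|\cZ\|^2_{\lceil\varsigma\rceil}\ge\e^{-\la}\ve/(2C_1)$. By \eqref{U1} and a union bound over the integers,
\[
\P(y_t>\ve)\le\P(\varsigma\le t)\le C(1+t)\e^{-cN}.
\]
Under (U), we use this for $t\le T_0$ and Lemma \ref{Ret} for $t\ge T_0$, and get $\sup_t\P(y_t>\ve)\le C/N$. Thus $\sup_{s\le t}\E y_s\le C\omega$, where $\omega=N^{-1}+t\e^{-cN}$ in (i) and $\omega=N^{-1}$ in (ii).

\emph{Step 3. Conclusion.} By \eqref{U1}, $|\de_t|\le C\|\de\|_t+\cZ_t$, so $\E|\de_t|^2\le C\omega$. Since $\E\de-R^m\E\de=\E\cE$, Lemma \ref{Lin} and \eqref{U2} give $\|\E\de\|_t\le C\omega$. Now \eqref{U3} yields $\Delta_{N,k}(t)\le Ck\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (U) and take $\bar u=m$. By Lemma \ref{Ret}, $\E\|\de\|_t^2\le4\ve^2+C/N$ for $t\ge T_0$. For $t\le T_0$, the inequality $|\de_t|\le C\|\de\|_t+\cZ_t$ and Gronwall's lemma give $\E\|\de\|_t^2\le C_{T_0}/N$. These bounds are uniform over $\E|X_0|\le r$, so \eqref{U3} implies \eqref{UP}.

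Conversely, assume \eqref{UP}. Let $X,X'$ be entire solutions with first moments at most $r$, and let $\ve_N$ be the double supremum in \eqref{UP} for $k=1$. Start two particle systems at a time $s\le t-1$, from independent copies of $X_s$ and of $X'_s$. Their one-particle laws at time $t$ are within $\ve_N$ of $\sL_{X_t}$ and $\sL_{X'_t}$ respectively. By \eqref{Dis}, the drift of \eqref{PS} satisfies the assumptions of Lemma \ref{Forg} in $\R^{Nd}$, with $\kappa_1\sqrt N$ in place of $\kappa_1$. So for fixed $N$, \eqref{Fo} shows that both laws approach that of the system started from the origin at time $s$, as $s\to-\infty$. Hence $\|\sL_{X_t}-\sL_{X'_t}\|_\var\le2\ve_N$ for every $N$. Thus $X$ and $X'$ have the same field, and by Lemma \ref{Ent} the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $v=(m-m_*)\1_{[0,\infty)}$. Taylor's formula, Theorem \ref{Bis}(ii) and \eqref{Phi} give $|v_t-(R^{m_*}v)_t|\le C[v]_t^2+C\e^{-ct}$. By Lemma \ref{Lin}, $y_t=\|v\|_t^2$ satisfies
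\[
y_t\le C\int_0^t\e^{-\la(t-s)}y_s^2\,\d s+C\e^{-ct},
\]
where we may take $c\le\la/2$. Since $Cy_s\le\la/4$ for large $s$, we get $\sup_{s\le t}\e^{cs}y_s\le C'+\frac12\sup_{s\le t}\e^{cs}y_s$. So $y$ decays exponentially. Theorem \ref{Bis}(i) gives $\|\sL_{X_t[m]}-\sL_{X_t[m_*]}\|_\var\le C[v]_t$ for $t\ge1$, and \eqref{Fo} completes the first assertion.

As in \cite[Section 4.1]{FHSY}, where the argument does not use the value of $H$, the solution is differentiable in $L^2$ along the initial perturbation $\phi(X_0)$. If $w_t$ is the derivative of $m_t$, then that of $X_t$ is
\[
J_{0,t}\phi(X_0)+\int_0^tJ_{s,t}A(X_s)w_s\,\d s .
\]
For $t\ge t_0$, the first term is the response to the $\sG_0$-measurable force $t_0^{-1}J_{0,s}\phi(X_0)\1_{I_0}(s)$, whose $L^1$ norm is at most $C|\phi(X_0)|$. Theorem \ref{Bis}(ii) and Remark \ref{For} give $|w_t-(R^mw)_t|\le C\e^{-\la t}\|\phi\|_{L^2_\mu}$. By Lemma \ref{Lin}, $\|w\|_t\le C\e^{-\la t/2}\|\phi\|_{L^2_\mu}$. It remains to apply Theorem \ref{Bis}(i), with $q=1$ and $j=0$, to $f-P_tf(\mu)$.
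\end{proof}

\begin{rem}
The second estimate in Theorem \ref{T3} has the same form as the one in \cite[Section 4.3]{FHSY}. There $H>1/2$, and the constant grows with time. On the other hand, \cite{FHSY} requires less smoothness and no dissipativity. Compared with \cite{DEGZ,LL}, Theorem \ref{T1} replaces smallness of the interaction by stability of the limit, as \cite{DT} does for Brownian weak errors. We do not treat unbounded or singular kernels, or multiplicative noise.
\end{rem}

\section{Applications}

\subsection{Weak and attractive interactions}

When $\H=\R$, let $\Psi(a)$ be the value of $\Phi$ on the constant field $a\in[-1,1]$. By Theorem \ref{Bis} and \eqref{Phi}, the functions $\Psi_t(a):=\E\vp(X_t[a])$ are bounded in $C^4$ and converge to $\Psi$. Hence they converge in $C^3$. At a fixed point $m_*$ of $\Psi$, Lemma \ref{Lin} gives $\Psi'(m_*)=\int_0^\infty R(t)\d t$.

\begin{prp}\label{App}
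{\rm(i)} There is $\ve_0>0$ such that, if $K$ is replaced by $\ve K$ with $|\ve|\le\ve_0$, then {\rm(U)} holds and the stationary solution is linearly stable.

{\rm(ii)} Let $d=1$, $\H=\R$, $A\ge0$ and $\vp'\ge0$. Then {\rm(U)} holds if and only if $\Psi$ has exactly one fixed point. The stationary solution associated with a fixed point $m_*$ is linearly stable if and only if $\Psi'(m_*)<1$.
\end{prp}

\begin{proof}
(i) For $|\ve|\le1$, the map associated with $\ve K$ is $u\mapsto\Phi(\ve u)$. By \eqref{Phi}, it is a contraction in the supremum norm when $\ve$ is small. Its response kernel is bounded by $C|\ve|\e^{-\la t}$, so $\|\widehat R(z)\|<1$ for $\mathrm{Re}\,z\ge0$ and small $\ve$.

(ii) In dimension one $J_{s,t}>0$. Hence $R^u\ge0$, and $\Phi$ preserves order. If $u=\Phi(u)$ and $a=\sup_tu_t$, then $a\le\Psi(a)$, so $\Psi$ has a fixed point in $[a,1]$. Similarly it has one in $[-1,\inf_tu_t]$. This proves the first equivalence. For $\mathrm{Re}\,z\ge0$ we have $|\widehat R(z)|\le\widehat R(0)=\Psi'(m_*)$. If this number is at least $1$, then $\widehat R(z)=1$ for some real $z\ge0$. This proves the second.
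\end{proof}

In case (ii), a unique fixed point automatically has $\Psi'(m_*)\le1$. So \eqref{UP} holds exactly when there is one stationary solution, and the rate is then $k/N$, except possibly at the critical value $\Psi'(m_*)=1$.

\subsection{The critical case}

Let $d=1$ and $\H=\R$, let $A>0$ be constant, and let $b$ and $\vp$ be odd with $\vp'\ge0$. Then $\Phi$ is odd, so there is a stationary solution $X^*$ with $m_*=0$. Put
\[
a_1:=\int_0^\infty tR(t)\,\d t,\qquad a_3:=-\Psi'''(0)/6 .
\]
If $\Psi'(0)=1$ and (U) holds, then $\Psi(a)<a$ for $a>0$, and therefore $a_3\ge0$.

\begin{thm}\label{T4}
Let $H\in(1/2,1)$, $\Psi'(0)=1$, $a_3\ge0$ and $X_0=X_0^*$. Then the finite-dimensional distributions of
\[
\Big(N^{\frac1{4H+2}}\ m^N_{sN^{1/(2H+1)}}\Big)_{s>0}
\]
converge to those of the solution of
\begin{equation}\label{Lim}
a_1\,\d z_s=-a_3z_s^3\,\d s+\frac\si A\,\d B^H_s,\qquad z_0=0 .
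\end{equation}
\end{thm}

\begin{proof}
Put $\ve=N^{-1/(4H+2)}$, so that $N^{-1/2}=\ve^{2H+1}=o(\ve^2)$. Fix $S>0$ and let $T_N=S\ve^{-2}$. We use one grid for all times.

\emph{Step 1. The expansion.} Apply Lemma \ref{Exp} in situation (a), with $\bar u=0$, $p=3$ and $T=t$, and write $\cN^q_t$ for the corresponding martingale terms. Here $V_{-1}(u)=\Phi(u\1_{[0,\infty)})_t$ is odd in $u$. Hence $g:=m^N-R*m^N$ satisfies
\begin{equation}\label{Cr1}
|g_t-Q_t(m^N)-\cN^0_t|\le C\|m^N\|_t^4+C\cZ_t\|m^N\|_t,
\end{equation}
where $Q_t(h)=\frac16D^3V_{-1}(0)(h,h,h)$ and now $\cZ_t:=\sum_{q\le3}\|\cN^q_t\|_\HS$. We have $\E\cZ_t^2\le C/N$. With $\1=\1_{[0,\infty)}$, we also have $Q_t(\1)=\Psi_t'''(0)/6\to-a_3$.

\emph{Step 2. Claim: if $\frac12\vee(2H-1)<H'<H$, then}
\begin{equation}\label{Cr2}
\E\sup_{t\le T_N}\Big|\int_0^t\cN^0_v\,\d v-\frac\si{AN}\sum_{i=1}^NB^{H,i}_t\Big|^2\le\frac{CT_N^{2H'}}N=o(\ve^2).
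\end{equation}
By Kolmogorov's criterion, it suffices to bound the second moment of the increment over $[s,t]$ by $C(t-s)^{2H'}/N$. Let $X^0$ solve \eqref{DE} from $0$ with $u=0$, and put $U_v=\E[\vp(X^0_v)|Z]$. This variable is centered, by symmetry. Write $\cN^0_v=N^{-1}\sum_iU^i_v+\cN'_v$. The part $j=0$ of $\cN'_v$ is an average of i.i.d.\ centered variables, whose $L^2$ norm is at most $C\e^{-cv}$ by Lemma \ref{Forg}. The other parts satisfy \eqref{Inc}, and parts with different $(j,a)$ are orthogonal. Hence $|\E\cN'_v\cN'_{v'}|\le CN^{-1}\e^{-c|v-v'|}$, and $\cN'$ satisfies the required bound. So does the average of the processes $\si B^{H,i}-Z^i$. It remains to prove, for one particle, that
\[
F:=\int_s^tU_v\,\d v-A^{-1}(Z_t-Z_s)\quad\text{satisfies}\quad\E F^2\le C(t-s)^{2H'}.
\]
This is clear for $t-s\le1$, so let $t-s\ge1$.

We use a second order Poincar\'e argument in the spirit of \cite{Ch}. The covariance of $Z$ is that of $\si B^H$ minus that of $\sum\xi_j\psi_j$. So $\dot Z$ has a covariance kernel $\chi$ with $|\chi(r,r')|\le C|r-r'|^{2H-2}$. For a smooth functional $G$ of $Z$ with bounded derivative, write its derivative in the direction $\int_0^\cdot h$ as $\int h_r\,\partial_rG\,\d r$. The Gaussian Poincar\'e inequality and covariance formula give
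\begin{align*}
\mathrm{Var}\,G&\le\iint\chi(r,r')\,\E[\partial_rG\,\partial_{r'}G]\,\d r\d r',\\
|\mathrm{Cov}(G,G')|&\le\iint|\chi(r,r')|\,\|\partial_rG\|_\infty\|\partial_{r'}G'\|_\infty\,\d r\d r'.
\end{align*}
A perturbation of $Z$ is a force. Theorem \ref{Bis}(ii) therefore gives $|\partial_{r'}\partial_rU_v|\le C\e^{-\la(v-r)-\la(v-r')}\1_{r,r'\le v}$. With $\omega_r=\e^{-\la(s-r)_+/2}\1_{r\le t}$, it follows that $|\partial_{r'}\partial_rF|\le C\omega_r\e^{-\la|r-r'|/2}$, and hence
\[
|\mathrm{Cov}(\partial_rF,\partial_{r'}F)|\le C\omega_r\omega_{r'}(1+|r-r'|)^{2H-2}.
\]
Let $R^0$ be the response kernel along $X^0$. Then $A\,\E\partial_rF=\int_{s\vee r}^tR^0(v,r)\d v-\1_{[s,t]}(r)$ for $r\le t$. By Theorem \ref{Bis} and \eqref{Fo},
\[
|R^0(v,r)-R(v-r)|\le C\min\{\e^{-\la(v-r)},\e^{L(v-r)-cr}\}\le C\e^{-c'v}.
\]
Since $\int_0^\infty R=1$, we get $|\E\partial_rF|\le C\e^{-c|r-s|}+C\e^{-c|t-r|}$. These means contribute $O(1)$ to the Poincar\'e bound. By the choice of $H'$,
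\[
\E F^2\le C+C\iint\omega_r\omega_{r'}|r-r'|^{2H'-2}\d r\d r'\le C(t-s)^{2H'} .
\]
This proves \eqref{Cr2}.

\emph{Step 3. The slow variable.} Let $\bar R(t)=\int_t^\infty R$ and
\[
w_t:=a_1^{-1}\int_0^tg_v\,\d v=a_1^{-1}(\bar R*m^N)_t .
\]
In particular $|w_t|\le C\|m^N\|_t$. Since $R$ is a probability density, the only zero of $1-\widehat R$ with $\mathrm{Re}\,z\ge0$ is $z=0$, and $1-\widehat R(z)=a_1z+O(z^2)$ there. So $(1-\widehat R(z))^{-1}-(a_1z)^{-1}$ is analytic and bounded on $\mathrm{Re}\,z\ge-\la/2$ for small $\la$. As in Lemma \ref{Lin}, this gives $\|m^N-w\|_t\le C\|g\|_t$. Young's inequality and $a_1\dot w=g$ give $\|w-w_t\1\|_t\le C\|g\|_t$. Therefore
\begin{equation}\label{Cr3}
\|m^N-w_t\1\|_t\le C\|g\|_t .
\end{equation}

\emph{Step 4. Passage to the limit.} Fix $\ell>0$ and let $\varsigma=T_N\wedge\inf\{t:\|m^N\|_t\ge\ell\ve\}$. For $t\le\varsigma$, \eqref{Cr1} gives $|g_t|\le C_\ell\ve^3+C\cZ_t$. Since $\E\int_0^{T_N}\cZ_t^2\d t\le CT_N/N=o(\ve^2)$, we have $\sup_{t\le\varsigma}\|g\|_t=o_\P(\ve)$. By \eqref{Cr1} and \eqref{Cr3}, for $t\le\varsigma$,
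\[
|g_t+a_3w_t^3-\cN^0_t|\le C_\ell\big(\ve^4+\ve\cZ_t+\ve^2\|g\|_t+\ve^3|Q_t(\1)+a_3|\big).
\]
The integral of the right-hand side over $[0,\varsigma]$ is $o_\P(\ve)$. The process $\tilde B_s=(\ve N)^{-1}\sum_iB^{H,i}_{s/\ve^2}$ is a standard fractional Brownian motion. By \eqref{Cr2}, $z^N_s:=\ve^{-1}w_{s/\ve^2}$ satisfies
\[
a_1z^N_s=-a_3\int_0^s(z^N_v)^3\d v+\frac\si A\tilde B_s+o_\P(1)
\]
uniformly in $s\le\ve^2\varsigma$, and $|z^N_s|\le C\ell$ there. Let $z$ solve \eqref{Lim} with noise $\tilde B$. It exists globally because $a_3\ge0$. Gronwall's lemma gives $\sup_{s\le\ve^2\varsigma}|z^N_s-z_s|\to0$ in probability.

On $\{\varsigma<T_N\}$, \eqref{Cr3} gives $\ell\ve\le\la^{-1/2}|w_\varsigma|+o_\P(\ve)$. Hence
\[
\limsup_{N\to\infty}\P(\varsigma<T_N)\le\P\Big(\sup_{s\le S}|z_s|\ge\ell\sqrt\la/2\Big),
\]
which tends to zero as $\ell\to\infty$. Finally, for $t=s/\ve^2$ with $s\in(0,S]$ fixed,
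\[
m^N_t-w_t=g_t+\big(R*(m^N-w_t\1)\big)_t-\bar R(t)w_t=o_\P(\ve)
\]
on $\{\varsigma=T_N\}$. This completes the proof.
\end{proof}

\begin{rem}
(i) Setting $H=1/2$ in the exponents of Theorem \ref{T4} gives Dawson's values $1/4$ and $1/2$. The critical case with $H\le1/2$ is not covered, since the proof uses $N^{-1/2}=o(\ve^2)$.

(ii) All three regimes occur. Take $b(x)=-x$ and $K(x,y)=A\tanh y$. Then $\Psi(a)=\E\tan\!\mathrm{h}(Aa+G)$, where $G$ is centered Gaussian with variance $\si^2H\Gamma(2H)$, and $\Psi'$ is strictly decreasing in $|a|$. Put $A_c=1/\E\cosh^{-2}G$. For $0\le A<A_c$, chaos propagates uniformly in time at rate $k/N$. For $A=A_c$, \eqref{UP} still holds, but when $H>1/2$ Theorem \ref{T4} shows that $N\sup_t\E|m^N_t-m_t|^2$ is unbounded. So linear stability cannot be omitted from Theorem \ref{T1}. For $A>A_c$, \eqref{UP} fails, and Theorem \ref{T1}(i) applies to the two stationary solutions with $m_*\ne0$.
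\end{rem}

\end{document}
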